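\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\mlt{\mathrm{Mlt}}
\def\inn{\mathrm{Inn}}
\def\aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\ld{\backslash}
\def\F{\mathbb F}
\def\V{\mathcal V}
\def\wh{\widehat}

\title{The asymptotic number of finite automorphic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we find asymptotic formulas for the number of automorphic loops and of commutative automorphic loops of order $p^m$. Both numbers are $p^{9m^4/256+O(m^3)}$. We estimate the number of automorphic loops of arbitrary order, and we prove that almost all finite automorphic loops, as well as almost all finite commutative ones, are $2$-loops of nilpotency class two.
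\end{abstract}

\maketitle

\section{Introduction}

A set $Q$ with a multiplication and a neutral element $1$ is a \emph{loop} if the mappings $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are permutations for all $x\in Q$. We write $x\ld y$ for $L_x^{-1}(y)$ and compose mappings from right to left. The $L_x$ and $R_x$ generate the \emph{multiplication group} $\mlt(Q)$. The stabilizer of $1$ in it is the \emph{inner mapping group} $\inn(Q)$, with generators
\[
L_{x,y}=L_{yx}^{-1}L_yL_x,\qquad R_{x,y}=R_{xy}^{-1}R_yR_x,\qquad T_x=L_x^{-1}R_x.
\]
The loop is \emph{automorphic} if $\inn(Q)\le\aut(Q)$.

Automorphic loops were introduced by Bruck and Paige \cite{BP}. They form a variety that contains all groups. The following is known about the finite ones:
\begin{enumerate}
\item[$\bullet$] in the commutative case, the $2$-part splits off as a direct factor \cite{JKV2};
\item[$\bullet$] commutative automorphic loops of odd prime power order are centrally nilpotent, but this fails for $p=2$ and it fails without commutativity \cite{JKV1,JKV3};
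\item[$\bullet$] those of odd order \cite{KKPV}, those of $2$-power order and the commutative ones \cite{GKN} are solvable;
\item[$\bullet$] the simple ones are groups, by a recent theorem of Yi \cite{Yi}.
\end{enumerate}

Much less is known about how many there are. Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV1} constructed commutative automorphic loops from trilinear forms and from the overflow in modular addition, and they enumerated small orders. The commutative loops of order $p^3$ were classified in \cite{BGV}, and computations reaching order $3^5$ appear in \cite{SV}. We know of no earlier asymptotic result.

For groups, Higman \cite{Hi} and Sims \cite{Si} showed that there are $p^{2m^3/27+O(m^{8/3})}$ groups of order $p^m$, and Pyber \cite{Py} treated arbitrary orders. Su and Xia \cite{SX} and Li and Qiao \cite{LQ} recently proved that almost all finite groups are $2$-groups of class two. We solve the corresponding problems for automorphic loops.

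Let $A(n)$ and $C(n)$ be the numbers of automorphic loops and of commutative automorphic loops of order $n$, up to isomorphism. Fix a prime $p$ and put
\[
r=\lfloor(3m+1)/4\rfloor,\qquad s=m-r,\qquad \eta_p=\prod_{i\ge1}(1-p^{-i}).
\]
We prove in Theorem \ref{Th:Main} that, as $m\to\infty$,
\begin{align}
A(p^m)&\sim\eta_p^{-2}\,p^{\,sr(r+1)(2r+1)/6-r^2-s^2},\label{Eq:A}\\
C(p^m)&\sim\gcd(2,p-1)\,\eta_p^{-2}\,p^{\,sr(r^2+2)/3-r^2-s^2}.\label{Eq:C}
\end{align}
No nilpotency is assumed here. For arbitrary $n=\prod p^{a_p}$, Theorem \ref{Th:AllOrders} shows that both $\log A(n)$ and $\log C(n)$ are equal to
\begin{equation}\label{Eq:All}
\frac9{256}\sum_p a_p^4\log p+O\bigl((\log n)^{11/3}\bigr).
\end{equation}
By Corollary \ref{Cr:AlmostAll}, \emph{almost all (commutative) automorphic loops of order at most $x$ have nilpotency class two, and their order is the largest power of $2$ not exceeding $x$.} In the commutative case these loops are obtained by adding the two kinds of cocycles found in \cite{JKV1}.

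In \S\ref{Sc:Minimal} we give a test for normality and describe minimal normal subloops. In \S\ref{Sc:Modules} this reduces the enumeration to cohomology. The loops of class two are counted in \S\ref{Sc:Two}, following Higman's method. The main work is in \S\ref{Sc:Bounds}. There we show that only central chief factors can contribute a cubic number of parameters, and that these parameters come from the largest elementary abelian quotient. The results are assembled in \S\ref{Sc:Enumeration}.

\section{Minimal normal subloops}\label{Sc:Minimal}

From now on loops are finite and automorphic unless we are checking that they are. Logarithms without a subscript are to base $2$. We use the following known results.
\begin{enumerate}
\item[(F1)] $R_{x,y}=L_{x^{-1},y^{-1}}$. The left and right nuclei coincide and lie in the middle nucleus \cite[\S2]{KKPV}.
\item[(F2)] A characteristically simple loop is a direct power of a simple loop \cite[Theorem 7.4]{KKPV}, and a simple loop is a group \cite[Theorem 1.1]{Yi}.
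\item[(F3)] Finite simple groups are $2$-generated \cite{AG}, and there are at most two of any order \cite{KLST}.
\item[(F4)] A primitive permutation group of degree $n$ has composition length at most $\frac83\log n$ \cite{GPRV}. Hence, for an $\F_p$-space $M$, an irreducible subgroup of $\GL(M)$ has composition length $O(\log|M|)$ and is generated by $O(\log|M|)$ elements.
\end{enumerate}
The last two depend on the classification of finite simple groups.

The fixed points of an automorphism form a subloop, and a characteristic subloop of a normal subloop is normal. Chief series satisfy the Jordan--H\"older theorem with $\inn(Q)$ as a group of operators. A proper subloop contains at most half of the elements. Thus if $|Q|\le2^\ell$, then $Q$ has at most $\ell$ generators and $|\inn(Q)|\le 2^{\ell^2}$. We always add $1$ to a generating set denoted by $X$.

We call $L_{x,y}$, $R_{x,y}$ and $T_{xy}$ the \emph{standard mappings with parameters} $x$, $y$. Conjugation by an automorphism $\varphi$ preserves the type of a standard mapping and changes its parameters to $\varphi(x)$, $\varphi(y)$. In particular, \emph{an automorphism that fixes the parameters commutes with the mapping.}

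\begin{lemma}[cf.\ \cite{BP}]\label{Lm:Assoc}
If two of $x$, $y$, $z$ are fixed, the values of the third for which $(xy)z=x(yz)$ form a subloop.
\end{lemma}
\begin{proof}
As functions of the third variable, the two sides are elements of $\mlt(Q)$ that agree at $1$. So the set in question is the fixed set of an inner mapping.
\end{proof}

Put $\langle x,a,y\rangle=a((a\ld x)(a\ld y))$, so that $\langle x,1,y\rangle=xy$. Since inner mappings are automorphisms, $\langle x,a,y\rangle=g(g^{-1}(x)g^{-1}(y))$ for every $g\in\mlt(Q)$ with $g(1)=a$. Hence $\mlt(Q)$ preserves this ternary operation. The mappings $\langle-,a,y\rangle$ and $\langle x,a,-\rangle$ belong to $\mlt(Q)$.

\begin{lemma}\label{Lm:Normal}
Let $P$ be generated by a subloop $\Delta$ and a set $X\ni1$. Suppose that $L_{a,b}=1$ for all $a,b\in\Delta$, and that $\Delta$ is invariant under the standard mappings with parameters in $X$. Then $\Delta\unlhd P$.
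\end{lemma}
\begin{proof}
By (F1), also $R_{a,b}=1$ for $a,b\in\Delta$. So every set $\Delta w$ is an orbit of the group $\{L_a;\,a\in\Delta\}$, and every $w\Delta$ is an orbit of $\{R_a;\,a\in\Delta\}$. For $x,y\in X$ the hypothesis gives
\[
[x]:=x\Delta=\Delta x,\qquad W:=x[y]=(xy)\Delta=\Delta(xy)=[x]y.
\]
Let $a\in\Delta$ and $\psi=L_{x,a}$. Since $a[x]=[x]=(ax)\Delta$, the automorphism $\psi$ preserves $\Delta$. Moreover $\psi^{-1}(y)=x\ld(a\ld((ax)y))\in[y]$, so $\psi$ preserves $[y]$. Therefore $(ax)[y]=a(x[y])=W$. It follows that $[x][y]=W$, and then that $\langle[x],\Delta,[y]\rangle=W$.

Call a family $\mathcal U$ of $|\Delta|$-element subsets of $P$ \emph{coherent} if $\Delta\in\mathcal U$ and $|\langle A,\Delta,B\rangle|=|\Delta|$ for all $A,B\in\mathcal U$. We have shown that the sets $[x]$ form a coherent family. Extend it to a maximal one, $\mathcal U$.

Let $A,B\in\mathcal U$, and note that $AB=\langle A,\Delta,B\rangle$. Let $C$ be a set for which $\langle A,\Delta,C\rangle$, $\langle\Delta,\Delta,C\rangle$ and $\langle B,\Delta,C\rangle$ have size $|\Delta|$. For $d\in\Delta$ and $c\in C$ we have
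\[
\langle AB,d,c\rangle=\bigl\langle\langle A,\Delta,C\rangle,\langle\Delta,\Delta,C\rangle,\langle B,\Delta,C\rangle\bigr\rangle.
\]
This does not depend on $d$, $c$, so $|\langle AB,\Delta,C\rangle|=|\Delta|$. Apply this argument and its mirror image first to all $C\in\mathcal U$, and then to $C=AB$. By maximality, $AB\in\mathcal U$.

The union of $\mathcal U$ is thus closed under multiplication, so it is $P$. If $c\in C\in\mathcal U$, then $C=C\Delta=c\Delta$ by counting. Hence $\mathcal U$ is a partition of $P$ compatible with multiplication.
\end{proof}

For $M\unlhd Q$, let $D(M)$ be the normal subgroup of $\inn(Q)$ consisting of the mappings that act trivially on both $M$ and $Q/M$. The next proof studies the affine action of a normal subgroup of $\mlt(Q)$, as is done for simple loops in \cite{GKN,Yi}.

\begin{proposition}\label{Pr:Minimal}
Let $M$ be a minimal normal subloop of $Q$, and let $K=Q/M$.
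\begin{enumerate}
\item[(i)] $M$ is a direct power of a simple group, and $L_{a,b}=1$ for all $a,b\in M$.
\item[(ii)] If $M$ is nonabelian, it lies in the nucleus of $Q$.
\item[(iii)] If $M$ is a $p$-group, then $D(M)$ is a $p$-group containing $T_a$, $L_{a,u}$ and $L_{u,a}$ for all $a\in M$, $u\in Q$. Choose representatives $\hat x$ of the cosets $x\in K$, with $\hat1=1$, and write $(x,a)$ for $\hat xa$. Then, with $M$ written additively,
\begin{equation}\label{Eq:Ext}
(x,a)(y,b)=(xy,\ \alpha_{x,y}a+\beta_{x,y}b+\theta(x,y)),
\end{equation}
where $\alpha_{x,y},\beta_{x,y}\in\GL(M)$, $\alpha_{x,1}=\beta_{x,1}=\beta_{1,x}=1$ and $\theta(x,1)=\theta(1,x)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from (F2). Let $G\unlhd\mlt(Q)$ be the kernel of the action on $K$, and put $\Lambda=\langle L_a;\,a\in M\rangle$. Every element of $G$ has the form $L_b\varphi$ with $b\in M$ and $\varphi$ inner, so $\Lambda\unlhd G$. The kernel of $\Lambda$ on $M$ consists of automorphisms that fix $M$ pointwise, so it is central in $\Lambda$. The same statements hold for $\Lambda^*=\langle R_a;\,a\in M\rangle$. Both groups are transitive on every coset $Y=yM$.

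The bijection $L_y:M\to Y$ identifies the group $G^Y$ induced by $G$ on $Y$ with $G^M=M\rtimes H_0$. Here $H_0$ contains $\inn(M)$ and is normal in the group induced by $\inn(Q)$ on $M$.

Suppose that $M$ is nonabelian. The left and right translations generate a normal subgroup $M\times M$ of $G^M$ with trivial centralizer. So no $G^Y$ has a nontrivial abelian normal subgroup, and $Z(\Lambda)=1$. Thus $\Lambda$ is faithful on $M$, which proves (i), and so is $\Lambda^*$. These two normal subgroups intersect trivially, so they commute. On every coset they are regular and centerless, and each is the centralizer of the other. As $D(M)$ centralizes both, $D(M)=1$. For $a\in M$ we have $L_{u,a}\in D(M)$, because $a(ub)=(au)b$ for $b\in M$. Hence $a$ is in the left nucleus, and (ii) follows from (F1).

Suppose that $M$ is an elementary abelian $p$-group. Since $\inn(Q)$ is irreducible on $M$, we have $O_p(H_0)=1$. Regard $Y$ as an affine space by means of $L_y$. Then $\langle u,v,w\rangle=u-v+w$ on $Y$, and $O_p(G^Y)$ is the group of translations of this space. The group $\Lambda$ is nilpotent and transitive on $Y$, and $|Y|$ is a power of $p$. So $\Lambda$ induces a normal $p$-subgroup of $G^Y$ and acts by translations. The same is true of $\Lambda^*$. For $z\in Y$ we obtain
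\[
(ab)z=R_z\langle a,1,b\rangle=\langle az,z,bz\rangle=a(bz),
\]
which proves (i).

We also have $(ua)b=u(ab)$ and $a(ub)=(au)b$ for $a,b\in M$. This places the mappings listed in (iii) in $D(M)$. If $\delta\in D(M)$, then $\delta(ub)=\delta(u)b$, so $\delta$ is a translation of each coset. Thus $D(M)$ is a $p$-group. Every element of $\mlt(Q)$ is affine on each coset, since it preserves the ternary operation. Finally, $L_{ua}=L_uL_aL_{a,u}^{-1}$ has the same linear parts as $L_u$. This gives \eqref{Eq:Ext}.
\end{proof}

\section{Modules and extensions}\label{Sc:Modules}

Let $\V$ be either the variety of automorphic loops or the variety of commutative automorphic loops. We work inside $\V$.

Let $K\in\V$, let $M$ be an $\F_p$-space, and let $\alpha$, $\beta$, $\theta$ be normalized as in \eqref{Eq:Ext}. That formula defines a loop $E_\theta$ on $K\times M$, an abelian extension in the sense of \cite{StV}. We write $\hat x=(x,0)$, and $\wh N$ for the preimage of $N\le K$. By induction, every loop word $w$ satisfies
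\begin{equation}\label{Eq:Word}
w\bigl((x_1,a_1),\dots,(x_t,a_t)\bigr)=\Bigl(w(\mathbf x),\ \sum_iw_i(\mathbf x)a_i+w^*(\mathbf x;\theta)\Bigr),
\end{equation}
where the linear mappings $w_i(\mathbf x)$ do not depend on $\theta$, and $w^*$ is additive in $\theta$. So if $E_\theta\in\V$ for some $\theta$, then $E_0\in\V$. In that case we call $(M,\alpha,\beta)$ a \emph{$K$-module}.

The \emph{cocycles}, that is, the $\theta$ with $E_\theta\in\V$, form a vector space. A change of representatives adds a \emph{coboundary} to $\theta$. Let $H^2(K,M)$ be the quotient space. The class of $\theta$ is zero if and only if $M$ has a complementary subloop in $E_\theta$.

By \eqref{Eq:Word}, a standard mapping of $E_\theta$ restricts to a linear \emph{operator} on $M$ that depends only on its type and on the images of its parameters in $K$. The operators determine the module, because on $M$ we have
\begin{equation}\label{Eq:Operators}
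\alpha_{x,y}=T_{xy}R_{x,y}T_x^{-1},\qquad\beta_{x,y}=L_{y,x}.
\end{equation}
The image $\widetilde H$ of $\inn(E_\theta)$ in $\inn(K)\times\GL(M)$ does not depend on $\theta$. We call $M$ \emph{irreducible} if $\widetilde H$ acts irreducibly on it, and \emph{central} if moreover the action is trivial. In the latter case $M=\F_p$ and $\alpha=\beta=1$.

We call $\zeta$ a \emph{scalar} if $(1,\zeta)\in\widetilde H$. A scalar commutes with all operators, because an inner mapping that induces it does not change the images of the parameters in $K$.

\begin{lemma}\label{Lm:Scalar}
If $M$ is irreducible and has a scalar $\zeta\ne1$, then $H^2(K,M)=0$.
\end{lemma}
\begin{proof}
By Schur's lemma, $\zeta-1$ is invertible. An inner mapping inducing $(1,\zeta)$ acts on each coset of $M$ affinely with linear part $\zeta$, so it has exactly one fixed point there. Its fixed subloop is a complement of $M$.
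\end{proof}

\begin{proposition}\label{Pr:Modules}
Let $K\in\V$ and $|K|q\le2^\ell$.
\begin{enumerate}
\item[(i)] There are at most $q^{O(\ell^2)}$ irreducible $K$-modules of order $q$.
\item[(ii)] There are at most $q^{O(\ell^2)}$ loops $Q$ having a nonabelian minimal normal subloop $M$ of order $q$ with $Q/M\cong K$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $X$ generate $K$, with $|X|\le\ell+1$. A module is determined by its operators with parameters in $X$. Indeed, if two module structures on $M$ agree in these, apply Lemma \ref{Lm:Normal} to the diagonal of $M\oplus M$ in the split extension. It shows that all operators agree.

Put $H=\inn(K)$, and let $I$ be the image of $\widetilde H$ in $\GL(M)$. By (F3) and (F4), $I$ has composition length at most $t=O(\log q)$ and has $2t$ generators. So there are at most $|\GL(M)|^{2t}=q^{O(\ell^2)}$ choices for $I$.

Since scalars are central, the module determines an epimorphism $H\to I/Z(I)$. Its kernel is reached from $H$ in at most $t$ steps, each of which replaces a normal subgroup $R$ by the core in $H$ of a maximal normal subgroup of $R$. Maximal normal subgroups are kernels of irreducible characters, so $R$ has at most $|R|$ of them. Hence there are at most $(|H|+1)^t$ kernels, and at most $|I|^{2t}$ epimorphisms for each. Both numbers are $q^{O(\ell^2)}$. The epimorphism determines each of the $O(\ell^2)$ required operators up to $Z(I)$, and $|Z(I)|<q$.

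(ii) By (F3) there are $O(\ell)$ choices for $M$. As $M$ is nuclear and centerless, $u\mapsto(uM,T_u^{-1}|_M)$ embeds $Q$ in $K\times\aut(M)$. The image is generated by $1\times\inn(M)$ and one element over each $x\in X$. Now use $|\aut(M)|\le q^\ell$.
\end{proof}

We say that $\theta$ \emph{descends along} $N\unlhd K$ if $E_\theta$ has a normal subloop $\Delta$ that maps isomorphically onto $N$. Then $E_\theta$ is the fibre product of $K$ and $E_\theta/\Delta$ over $K/N$. Choosing representatives in $E_\theta/\Delta$, we see that the module and the class of $\theta$ both come from $K/N$. Hence at most $|H^2(K/N,M)|$ classes descend along $N$.

\section{Central extensions of elementary abelian groups}\label{Sc:Two}

Let $V=\F_p^r$, and put
\[
h(r)=\frac{r(r+1)(2r+1)}6\qquad\text{or}\qquad h(r)=\frac{r(r^2+2)}3,
\]
according as $\V$ consists of all or of the commutative automorphic loops. Let $\mathrm L_3(V)$ be the component of degree $3$ of the free Lie algebra on $V$. Its dimension is $(r^3-r)/3$. The cocycles used below for commutative loops come from \cite[\S\S4--5]{JKV1}; see also \cite{BGV} for associators in class two.

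\begin{lemma}\label{Lm:Forms}
For the central module, $\dim H^2(V,\F_p)=h(r)$. The associator defines a surjection $H^2(V,\F_p)\to\mathrm L_3(V)^*$. Its kernel is $V^*$ in the commutative case, and otherwise it has a subspace $V^*$ with quotient $(\bigwedge^2V)^*$. These identifications respect $\GL(V)$.
\end{lemma}
\begin{proof}
For any normalized $\theta$ put $\sigma(x,y)=\theta(x,y)-\theta(y,x)$ and
\[
\omega(x,y,z)=\theta(x,y)+\theta(x+y,z)-\theta(y,z)-\theta(x,y+z).
\]
The standard mappings of $E_\theta$ change only the second coordinate, by values of $\pm\omega$ or $\sigma$. So $E_\theta$ is automorphic if and only if $\sigma$ is bilinear and $\omega$ is linear in its first and last arguments. Assume this. The identity
\[
\sigma(x+y,z)-\sigma(x,z)-\sigma(y,z)=\omega(x,y,z)-\omega(x,z,y)+\omega(z,x,y)
\]
gives $\omega(x,z,y)=\omega(x,y,z)+\omega(z,x,y)$. It follows in turn that $\omega$ is trilinear, that $\omega(x,y,x)=0$, and that the cyclic sum of $\omega$ vanishes. Thus $\omega(x,y,z)=f([[x,z],y])$ for a unique $f\in\mathrm L_3(V)^*$.

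Let $g$ be a trilinear form with $g(x,y,z)=g(z,y,x)$, and put $\theta(x,y)=g(x,x+y,y)$. Then $\sigma=0$ and $\omega(x,y,z)=g(y,x,z)-g(y,z,x)$, so $E_\theta\in\V$. We have $\omega=0$ exactly when $g$ is totally symmetric. The forms $\omega$ obtained in this way therefore fill a space of dimension $r\binom{r+1}2-\binom{r+2}3=(r^3-r)/3$, which proves surjectivity.

The kernel consists of the group extensions. For these, $\sigma$ can be any alternating form when commutativity is not required. The abelian extensions are classified by their $p$th power map, an arbitrary element of $V^*$; their cocycles are combinations of overflow indicators.
\end{proof}

Let $\Phi_p(Q)$ be the smallest normal subloop of $Q$ whose quotient is an elementary abelian $p$-group. We say that $Q$ has \emph{$p$-class at most two} if $\Phi_p(Q)$ is a central elementary abelian $p$-group. For given $m$ put
\[
F(r)=(m-r)h(r)-r^2-(m-r)^2,\qquad F_m=F(\lfloor(3m+1)/4\rfloor).
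\]
Note that $F_m=9m^4/256+O(m^3)$.

\begin{proposition}\label{Pr:Two}
The number of loops in $\V$ of order $p^m$ and $p$-class at most two is at least $p^{9m^4/256-O(m^3)}$, with an absolute implied constant. For fixed $p$ it is asymptotic to $\varepsilon\eta_p^{-2}p^{F_m}$, where $\varepsilon=2$ if $\V$ is commutative and $p$ is odd, and $\varepsilon=1$ otherwise.
\end{proposition}
\begin{proof}
Let $s=m-r$ and $\mathcal H=H^2(V,\F_p)$. A central extension $Q$ of $V$ with kernel $\F_p^s$ is given by $s$ elements of $\mathcal H$. They are independent if and only if the kernel is $\Phi_p(Q)$. So our loops with $Q/\Phi_p(Q)\cong V$ correspond to the orbits of $\GL(V)$ on $s$-dimensional subspaces of $\mathcal H$. For $s\le h(r)$ there are at least $p^{F(r)}$ orbits, which gives the lower bound.

Fix $p$. There are at most $p^{sh(r)}$ orbits, so we may assume that $0.7m\le r\le0.8m$. For $g\in\GL(V)$ let $\nu(g)$ be the least rank of $g-\lambda$ on $\mathcal H\otimes\overline{\F}_p$, where $\lambda\in\overline{\F}_p$. A basis $v_1,\dots,v_s$ of a $g$-invariant subspace satisfies $gv_i=\sum_ja_{ij}v_j$ for some matrix $(a_{ij})$. Triangularizing this matrix shows that the solutions have codimension at least $s\nu(g)$ in $\mathcal H^s$. So $g$ fixes a proportion $O(p^{s^2-s\nu(g)})$ of the subspaces.

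Suppose that $g$ is not a multiple of the identity. Choose $v\in V$ and $f\in V^*$ with $f(v)=0$ and $f(w)=1$, where $w=gv$. Put $U=\ker f\cap\ker fg$, and grade $\mathrm L_3(V)$ by the degree in $w$, using $V=\langle w\rangle\oplus\ker f$. For $x,y\in U$, the part of degree $1$ in $(g-\lambda)[[v,x],y]$ is $[[w,gx],gy]$. This defines an injective map on $U\otimes U$, as the terms beginning with $w$ in the tensor algebra show. Hence $\nu(g)\ge(r-2)^2$.

Multiplication by $\lambda\in\F_p^*$ acts on the factors in Lemma \ref{Lm:Forms} as $\lambda^3$, $\lambda^2$ and $\lambda$, the middle one being absent in the commutative case. Exactly $\varepsilon$ values of $\lambda$ act on $\mathcal H$ as multiples of the identity. The others have $\nu\ge r$. By the orbit-counting lemma, the number of orbits is, uniformly in $r$,
\[
(\varepsilon+o(1))\binom{h(r)}s_{\!p}\Big/|\GL(V)|=(\varepsilon+o(1))\eta_p^{-2}p^{F(r)}.
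\]
For the two varieties, the difference $F(r+1)-F(r)$ equals respectively
\begin{gather*}
\tfrac13(r+1)^2(3m-4r-\tfrac52)+O(m),\\
\tfrac13(r^2+r+1)(3m-4r-2)-\tfrac13(2r+1)+2(s-r-1).
\end{gather*}
For large $m$ it is positive when $3m-4r\ge3$ and negative otherwise, and its absolute value is at least $m/2$. So the term $r=\lfloor(3m+1)/4\rfloor$ dominates the sum over $r$.
\end{proof}

\section{Bounds on the second cohomology}\label{Sc:Bounds}

In this section $M$ is an irreducible $K$-module of characteristic $p$, $|K||M|\le2^\ell$ and $H=\inn(K)$. Implied constants are absolute unless stated otherwise.

We repeatedly pass to a subgroup of the group of cocycles. We say that the step has \emph{cost} $t$ if the index is at most $|M|^t$. By \eqref{Eq:Word}, it costs $1$ to require that an equation valid for certain elements $x_i\in K$ hold also for the $\hat x_i$. If at cost $t$ we can make every class descend along $N$, then
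\[
|H^2(K,M)|\le|M|^t\,|H^2(K/N,M)|.
\]

\subsection{Groups generated by small conjugacy classes}

A standard mapping has at most $|K|^2$ conjugates. The following lemma on ordinary group cohomology makes use of this.

\begin{lemma}\label{Lm:H1}
Let $\Gamma$ be a finite group generated by a set $\Sigma$ of elements with at most $2^{2\ell}$ conjugates each. Let $N$, $M$ be $\F_p\Gamma$-modules of order at most $2^\ell$, and let $Y=\Hom(N,M)$. Suppose that either
\begin{enumerate}
\item[(a)] $N$ and $M$ are irreducible, or
\item[(b)] $M=\F_p$ is trivial, $N=[N,\Gamma]$, and $N/N^\Gamma$ is irreducible.
\end{enumerate}
Then the $1$-cocycles with values in $Y^\Gamma$ have codimension $O(\ell\dim Y)$ in $Z^1(\Gamma,Y)$.
\end{lemma}
\begin{proof}
Let $R$ be the kernel of $\Gamma$ on $N\oplus M$. Then $\Gamma/R$ has $O(\ell)$ generators. In case (a) this follows from (F4). In case (b) we note in addition that the kernel of $\Gamma/R$ on $N/N^\Gamma$ is a submodule of $\Hom(N/N^\Gamma,N^\Gamma)$, a module of length at most $\ell$.

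In case (a), extend scalars to $\overline{\F}_p$. Both modules remain semisimple, so it suffices to treat one pair of irreducible summands, keeping the same $R$. Replacing $(N,M)$ by $(M^*,N^*)$ if necessary, we may assume that $\dim M\le\dim N$. In both cases $N$ is now generated by a vector $v$. Moreover, either $Y^\Gamma=0$, or we may identify $N$ with $M$ and $Y^\Gamma$ with the multiples of the identity.

Choose at most $\dim N$ elements of $\Sigma$ under which $v$ already generates $N$. Their common fixed space in $Y$ has dimension at most $\dim M$, and at most $\dim M$ further elements of $\Sigma$ reduce it to $Y^\Gamma$. Let $R_1$ be the centralizer in $R$ of all the chosen elements. Its index is at most $2^{4\ell\dim N}$, so $R=\langle R_1,g_1,\dots,g_t\rangle$ with $t\le4\ell\dim N$.

A cocycle $c$ restricts to an equivariant homomorphism $R\to Y$, so $c(R_1)\subseteq Y^\Gamma$. Require that $c(g_i)v\in Y^\Gamma v$ for all $i$. These are at most $t\dim M$ linear conditions. By equivariance, $c(R)$ then lies in
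\[
\{\xi\in Y;\ \xi(\gamma v)\in Y^\Gamma\gamma v\text{ for all }\gamma\in\Gamma\}.
\]
The orbit of $v$ contains a basis, so this space has dimension at most $\dim M$. Another $t\dim M$ conditions give $c(g_i)=0$ for all $i$, and hence $c(R)\subseteq Y^\Gamma$. Finally, require that $c$ vanish on $O(\ell)$ elements that generate $\Gamma$ modulo $R$. Since $c^{-1}(Y^\Gamma)$ is a subgroup, it is now all of $\Gamma$.
\end{proof}

\subsection{Descent along a normal subgroup}

\begin{lemma}\label{Lm:DescentP}
Let $N\unlhd K$ be an elementary abelian $p$-group with $L_{a,b}=1$ for all $a,b\in N$. Suppose that $\alpha_{x,y}$ and $\beta_{x,y}$ depend only on $xN$ and $yN$.
\begin{enumerate}
\item[(a)] If $M$ is noncentral and $N$ is minimal normal, then descent along $N$ costs $O(\ell^{5/3}\log|N|)$.
\item[(b)] If $M$ is central, $N=[N,H]$ and $N/N^H$ is irreducible, then it costs $O(\ell\log|N|)$.
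\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients $w_i(\mathbf x)$ in \eqref{Eq:Word} depend only on $\mathbf x$ modulo $N$. Replacing the arguments from $N$ by $1$, we obtain two facts. First, for $u,v\in\wh N$, the mapping $L_{u,v}$ fixes $M$ pointwise and depends only on $uM$ and $vM$. Second, the restriction of any standard mapping to $\wh N$ depends only on the images of its parameters in $K$. Note also that $M$ is central in $\wh N$.

\emph{Step 1: splitting over $N$.} Choose a basis $a_1,\dots,a_e$ of $N$ such that $a_1$ generates $N$ as an $H$-module. At cost $O(\ell e)$, require that each $L_{\hat a_1,\hat a_j}$ fix the representatives of a generating set of $K$. Then these mappings are trivial. By Lemma \ref{Lm:Assoc}, conjugation by inner mappings, and Lemma \ref{Lm:Assoc} again,
\begin{equation}\label{Eq:Flat}
L_{u,v}=R_{u,v}=1\qquad\text{for all }u,v\in\wh N.
\end{equation}
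So $\wh N$ is a group. Require also that $\hat a_1$ have order $p$ and commute with all $\hat a_j$. Since $M$ and the $\inn(E_\theta)$-orbit of $\hat a_1$ generate $\wh N$, this group is elementary abelian. After a change of representatives, $\theta$ vanishes on $N\times N$.

It therefore suffices to consider the group $\mathcal Z$ of cocycles that vanish on $N\times N$ and satisfy \eqref{Eq:Flat}. Put $\Delta=N\times0$. We will make $\Delta$ normal.

\emph{Step 2: the action on $\wh N$.} A type of standard mapping and two parameters in $K$ determine an element of $H\times\prod_{\theta\in\mathcal Z}\GL(N\oplus M)$. Let $\Gamma$ be generated by these elements. Each of them has at most $|K|^2$ conjugates. In $E_\theta$, an element $\gamma\in\Gamma$ acts on $\wh N$ by
\[
(a,b)\mapsto(\gamma a,\ \gamma b+c_\theta(\gamma)\gamma a),
\]
where $c_\theta\in Z^1(\Gamma,Y)$, $Y=\Hom(N,M)$, and $c_\theta$ is additive in $\theta$. By Lemma \ref{Lm:H1}, at cost $O(\ell e)$ we may assume that $c_\theta$ takes values in $Y^\Gamma$. If $Y^\Gamma=0$, then $\Delta$ is normal. This proves (b), and it proves (a) unless $N\cong M$ as $\Gamma$-modules.

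\emph{Step 3: the case $N\cong M$.} Now $c_\theta$ is a homomorphism into $Y^\Gamma$. We have $|Y^\Gamma|\le|M|$, and the nonzero elements of $Y^\Gamma$ are invertible. Put $D=D(N)\le H$. Since $N$ is not central, $D\ne1$ by Proposition \ref{Pr:Minimal}(iii) and (F1).

\smallskip
\emph{Claim. Suppose that $1\ne\delta\in D$ fixes pointwise a set $U$ of at most $\ell+1$ elements. At cost $O(\ell)$, we can make $c_\theta$ vanish on the subgroup $\Gamma_U$ generated by the standard mappings with parameters in $U$.}

Write $\delta$ as a product of standard mappings, and lift it to $\hat\delta\in\inn(E_\theta)$ by replacing each parameter $y$ with $\hat y$. Since $N\cong M$, the lift is trivial on $M$. Choose $z\in K$ with $\delta(z)=zn$, where $1\ne n\in N$. Require that $\hat\delta(\hat z)=\hat z\hat n$ and that $\hat\delta(\hat y)=\hat y$ for $y\in U$.

Let $\gamma\in\Gamma_U$ fix $z$. It is induced by a product $g$ of standard mappings with parameters $\hat y$, $y\in U$, and $g$ commutes with $\hat\delta$. Write $g(\hat z)=\hat zb$ with $b\in M$. Then
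\[
(\hat zb)g(\hat n)=g\hat\delta(\hat z)=\hat\delta g(\hat z)=(\hat z\hat n)b.
\]
By \eqref{Eq:Flat}, $g(\hat n)=\hat n$. Thus $c_\theta(\gamma)n=0$, and so $c_\theta(\gamma)=0$. The stabilizer of $z$ has index at most $2^\ell$ in $\Gamma_U$, so $\ell$ further conditions make $c_\theta$ vanish on $\Gamma_U$. This proves the claim.
\smallskip

Put $B=\lceil\ell^{2/3}\rceil$. Suppose first that $|D|>|N|^{2B}$. Then any $2B$ elements of $K$ are fixed by a nontrivial element of $D$. Divide a generating set $X$ of size at most $\ell+1$ into $O(\ell^{1/3})$ parts of size at most $B$, and apply the claim to the union of every two parts. The cost is $O(\ell^{5/3})$.

Suppose next that $|D|\le|N|^{2B}$, and fix $1\ne\delta\in D$. If $\delta(z)=zn$, then
\[
L_z^{-1}\delta L_z=L_nL_{n,z}^{-1}\delta\in L_nD.
\]
So at least $|K|/|N|^{2B+1}$ elements $z$ give the same conjugate of $\delta$. For two such elements $z$, $z'$, the mapping $L_{z'}L_z^{-1}$ commutes with $\delta$, and hence $\delta$ fixes $z'z^{-1}$. The fixed subloop of $\delta$ therefore has at least $|K|/|N|^{2B+1}$ elements. Choose a generating set $X$ of size at most $\ell+1$ of which all but at most $(2B+1)\log|N|$ elements are fixed by $\delta$. Apply the claim to the fixed ones, and require directly that $c_\theta$ vanish on the other standard mappings with parameters in $X$. The cost is $O(\ell^{5/3}\log|N|)$.

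In either case Lemma \ref{Lm:Normal} shows that $\Delta$ is normal in the subloop generated by $\Delta$ and the $\hat x$, $x\in X$. This subloop maps onto $K$, so $\Delta$ is invariant under all standard mappings of $E_\theta$.
\end{proof}

\begin{lemma}\label{Lm:DescentOther}
Suppose that $M$ has no nontrivial scalars, and let $N$ be a minimal normal subloop of $K$ that is not a $p$-group. If $T_a$ acts trivially on $M$ for all $a\in N$, then descent along $N$ costs $O(\ell\log|N|)$. Otherwise $|H^2(K,M)|\le|M|^{O(\ell^2)}$.
\end{lemma}
\begin{proof}
For $a,b\in N$, the operator of $L_{a,b}$ is a scalar by Proposition \ref{Pr:Minimal}(i), so it is trivial. By (F1), $M$ lies in the nucleus of $\wh N$, and it is an ordinary module for the group $N$. By irreducibility, $M^N=M$ or $M^N=0$.

Let $a_1,\dots,a_e$ be nontrivial generators of $N$, with $e\le\log|N|$. Require that $\hat a_1(\hat a_i\hat a_j)=(\hat a_1\hat a_i)\hat a_j$ for all $i$, $j$. By Lemma \ref{Lm:Assoc} the nucleus of $\wh N$ contains $\hat a_1$. This nucleus is normal in $E_\theta$, so $\wh N$ is a group. The ordinary second cohomology of $N$ embeds in that of a Sylow $p$-subgroup, which has a presentation with at most $(\log|N|)^2$ relations. So at a total cost of $2(\log|N|)^2$ the group $\wh N$ splits over $M$. We may now restrict to cocycles that vanish on $N\times N$. Put $\Delta=N\times0$.

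If $M^N=M$, then $\wh N=\Delta\times M$, and $\Delta=\Phi_p(\wh N)$ is normal in $E_\theta$.

Let $M^N=0$. We first show that $|Z^1(N,M)|\le|M|^2$. It is enough to prove this for each composition factor $W$ of the $N$-module $M$. If $W$ is trivial, then $Z^1(N,W)=0$. Otherwise $W^S=0$ for some simple direct factor $S$ of $N$. A cocycle vanishing on two generators of $S$ maps the other factors into $W^S$, so it is zero.

Let $X$ generate $K$, with $|X|\le\ell+1$. Let $P$ be generated by $\Delta$ and the $\hat x$, $x\in X$. Take the standard mappings with parameters in $X$, together with at most $\ell^2$ standard mappings that generate $H$. Write their parameters as fixed words in $X$, and so lift them to standard mappings with parameters in $P$. Each lift sends $\Delta$ to a complement of $M$ in $\wh N$. This complement is the graph of a $1$-cocycle that depends additively on $\theta$. Hence at cost $O(\ell^2)$ all the lifts preserve $\Delta$.

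At a further cost $O(\ell^2)$, each $L_{\hat a_1,\hat a_j}$ fixes all $\hat x$, $x\in X$, and so is trivial on $P$. Lemma \ref{Lm:Assoc} and conjugation by the lifts give $L_{a,b}=1$ on $P$ for all $a,b\in\Delta$. By Lemma \ref{Lm:Normal}, $\Delta\unlhd P$. Since $P$ maps onto $K$, the intersection $P\cap M$ is $0$ or $M$. It is not $M$, for then $\Delta$ would centralize $M$. Thus $P$ is a complement of $M$, and the class of $\theta$ is zero.
\end{proof}

\begin{proposition}\label{Pr:Noncentral}
If $M$ is noncentral, then $|H^2(K,M)|\le|M|^{O(\ell^{8/3})}$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lm:Scalar} we may assume that there are no nontrivial scalars, so that $M$ is an irreducible $H$-module. Let $N$ be a minimal normal subloop of $K$. If $N$ is not a $p$-group, apply Lemma \ref{Lm:DescentOther}.

If $N$ is a $p$-group, then the normal $p$-subgroup $D(N)$ of $H$ acts trivially on $M$. Two standard mappings of the same type whose parameters are congruent modulo $N$ agree on $K/N$. They also agree on $N$, which is a $K/N$-module by Proposition \ref{Pr:Minimal}. So they differ by an element of $D(N)$ and have the same operator on $M$. By \eqref{Eq:Operators}, Lemma \ref{Lm:DescentP}(a) applies.

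Thus either $|H^2(K,M)|\le|M|^{O(\ell^2)}$, or we pass to $K/N$ at cost $O(\ell^{5/3}\log|N|)$. Repeat the argument. The numbers $\log|N|$ add up to at most $\ell$.
\end{proof}

\subsection{Central modules}

Now let $M=\F_p$ be central. Put $\Phi=\Phi_p(K)$, and write $|K/\Phi|=p^r$ and $|\Phi|=p^j$. Let $p^k$ be the product of the orders of those factors in a chief series of $K$ that are not central of order $p$. The numbers $j$ and $k$ need not be integers.

Call an element of $K$ \emph{$t$-short} if it equals $w(y_1,\dots,y_t)$ for a loop word $w$ that is identically trivial in $\mathbb Z_p$. Short elements lie in $\Phi$. Commutators, associators and $p$th powers are $3$-short, so $\Phi$ is the normal closure of the $3$-short elements.

\begin{lemma}\label{Lm:Short}
If $n$ is a $t$-short central element of order $p$, then descent along $\langle n\rangle$ costs at most $tj+1$.
\end{lemma}
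\begin{proof}
The element $\tilde n=w(\hat y_1,\dots,\hat y_t)$ does not change when the $\hat y_i$ are multiplied by elements of $M$. So the inner mappings of $E_\theta$ act on $\tilde n$ through $H$, by $\tilde n\mapsto\tilde n\chi_\theta(\varphi)$. Here $\chi_\theta:H\to\F_p$ is a homomorphism, it is additive in $\theta$, and it vanishes on the stabilizer of $(y_1,\dots,y_t)$. Since $H$ preserves each coset of $\Phi$, this stabilizer has index at most $p^{tj}$. Hence $\chi_\theta=0$ at cost $tj$, and then $\tilde n$ is central. One more condition gives $\tilde n^p=1$.
\end{proof}

\begin{proposition}\label{Pr:Central}
We have
\begin{align}
\dim H^2(K,\F_p)&\le h(r)+O(\ell^2),\label{Eq:Coarse}\\
\dim H^2(K,\F_p)&\le h(r)+\tfrac32(k+1)j^2+O_p((k+1)\ell).\label{Eq:Fine}
\end{align}
\end{proposition}
\begin{proof}
We descend along normal subloops contained in $\Phi$ until $\Phi=1$, and then use Lemma \ref{Lm:Forms}. Let $\Phi\ne1$.

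If $\Phi$ contains a minimal normal subloop $N$ of $K$ that is not central of order $p$, descend along $N$. By Lemmas \ref{Lm:DescentP}(b) and \ref{Lm:DescentOther}, this costs $O(\ell\log|N|)$.

Otherwise the minimal normal subloops inside $\Phi$ generate a central elementary abelian $p$-group $Z$. Every nontrivial normal subloop of $K$ inside $\Phi$ meets $Z$ nontrivially. If $Z$ contains a nontrivial $3$-short element, apply Lemma \ref{Lm:Short}.

Suppose that it does not. Then $Z\ne\Phi$. Let $N_1/Z\le\Phi/Z$ be minimal normal in $K/Z$. For $a,b\in N_1$, the $3$-short element $x\ld L_{a,b}(x)$ lies in $Z$ by Proposition \ref{Pr:Minimal}(i). So $L_{a,b}=1$, and $N_1$ is a group.

If $N_1/Z$ were a $q$-group with $q\ne p$, then $N_1$ would have a characteristic Sylow $q$-subgroup, which meets $Z$ trivially. If $N_1/Z$ were nonabelian, then $N_1'$ would be a central product of quasisimple groups. Each of these is perfect and $2$-generated, so all its elements are $2$-short and its center is trivial. Then $N_1'$ would meet $Z$ trivially.

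So $N_1/Z$ is a $p$-group. Commutators and $p$th powers in $N_1$ are short elements of $Z$, and hence $N_1$ is elementary abelian. The factor $N_1/Z$ is not central. For otherwise the $3$-short elements $\varphi(a)-a$, with $\varphi$ standard and $a\in N_1$, would lie in $Z$. Then $N_1$ would be central and equal to $Z$.

The subgroup $N=[N_1,H]$ now satisfies $N+Z=N_1$, $N=[N,H]$ and $N^H=N\cap Z$. By Lemma \ref{Lm:DescentP}(b), descent along $N$ costs $O(\ell\log|N|)$. Adding the costs of all steps gives \eqref{Eq:Coarse}.

For \eqref{Eq:Fine} we treat the last case differently. Choose elements $a_i=\varphi_i(b_i)-b_i$, with $\varphi_i$ standard and $b_i\in N_1$, that form a basis of $N_1$ modulo $Z$. There are at most $k$ of them. Their span meets $Z$ trivially, so it is not $H$-invariant. Hence for some $i$ and some standard $\varphi$, the element $\varphi(a_i)$ differs from an element of this span by a nontrivial $n\in Z$. This $n$ is $(3k+2)$-short, and we descend along $\langle n\rangle$.

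The steps of the first kind cost $O_p(k\ell)$ altogether. Every other step costs at most $3(k+1)j'+1$, where $j'\le j$ is the current value of $\log_p|\Phi|$, and it lowers $j'$ by $1$. Summation gives \eqref{Eq:Fine}.
\end{proof}

\section{Enumeration}\label{Sc:Enumeration}

Let $Q\in\V$ have order at most $2^\ell$. Choose a chief series through $\Phi_0=\bigcap_p\Phi_p(Q)$, and write $Q/\Phi_0\cong\prod_p\mathbb Z_p^{r_p}$. Let $z_p$ be the number of central factors of order $p$ below $\Phi_0$. Let $b$ be the product of the orders of the noncentral factors.

The \emph{type} of the series records the $r_p$ and, in order, the size of each factor below $\Phi_0$ and whether it is central. There are $2^{O(\ell^2)}$ types. Build $Q$ from $Q/\Phi_0$ one factor at a time. Every intermediate quotient has the same $r_p$. By Propositions \ref{Pr:Minimal}, \ref{Pr:Modules} and \ref{Pr:Noncentral}, a noncentral factor of order $q$ allows at most $q^{O(\ell^{8/3})}$ choices. For a central factor we use \eqref{Eq:Coarse}. So the logarithm of the number of loops of a given type is at most
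\begin{equation}\label{Eq:Type}
\sum_pz_ph(r_p)\log p+O(\ell^3+\ell^{8/3}\log b).
\end{equation}
The inequality between the arithmetic and geometric means gives
\begin{equation}\label{Eq:AMGM}
zh(r)\le\tfrac9{256}(r+z)^4+O((r+z)^3).
\end{equation}

\begin{theorem}\label{Th:AllOrders}
Let $n=\prod p^{a_p}$. Both $\log A(n)$ and $\log C(n)$ are equal to
\[
\frac9{256}\sum_pa_p^4\log p+O\bigl((\log n)^{11/3}\bigr).
\]
\end{theorem}
\begin{proof}
Since $r_p+z_p\le a_p$, the upper bound follows from \eqref{Eq:Type} and \eqref{Eq:AMGM}. For the lower bound, take direct products of the loops of orders $p^{a_p}$ counted in Proposition \ref{Pr:Two}. Each factor is recovered from the product as its set of $p$-elements.
\end{proof}

\begin{theorem}\label{Th:Main}
Fix a prime $p$. Let $\mathcal Q_m$ be the set of isomorphism classes in $\V$ of order $p^m$ if $p$ is odd, and of order less than $2^{m+1}$ if $p=2$. For large $m$, all but a proportion of at most $p^{-m^3/30}$ of the members of $\mathcal Q_m$ have order $p^m$ and $p$-class at most two. In particular, the asymptotic formulas \eqref{Eq:A} and \eqref{Eq:C} hold.
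\end{theorem}
\begin{proof}
Constants may depend on $p$. By Proposition \ref{Pr:Two} and the bound on the number of types, it suffices to show that each type contains at most
\[
p^{F_m-13m^3/384+o(m^3)}
\]
exceptional loops, uniformly in the type. Fix a type, and put $r=r_p$, $z=z_p$ and $\kappa=m-r-z\ge0$. The chief factors that are not central of order $p$ have total order at most $p^{\kappa+1}$.

\emph{Reduction to bounded $\kappa$.} Primes other than $p$ occur only when $p=2$. Since $(\log3)^3>3$, they contribute at most $\frac3{256}(\kappa+1)^4+O(m^3)$ to \eqref{Eq:Type}. We have $(m-\kappa)^4\le m^4-\kappa m^3$ and $(\kappa+1)^4\le\kappa m^3+O(m^3)$. So the logarithm to base $p$ of the number of loops of our type is at most
\[
F_m-\tfrac6{256}\kappa m^3+O(m^3+\kappa m^{8/3}).
\]
This is less than $F_m-m^3$ once $\kappa$ exceeds a constant. We may therefore assume that $\kappa=O(1)$. Now \eqref{Eq:Type} gives the bound $(m-r)r^3/3+O(m^3)$, so for the same reason we may assume that
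\[
r=3m/4+O(\sqrt m),\qquad z=m/4+O(\sqrt m).
\]

\emph{The case $\kappa\ge1$.} The boundedly many factors that are not central of order $p$ allow $p^{O(m^{8/3})}$ choices. For the $i$th central factor of order $p$ we use \eqref{Eq:Fine}, with $k\le\kappa+1$ and $j\le i+O(1)$. The resulting exponent is at most
\[
zh(r)+\tfrac12(\kappa+2)z^3+o(m^3).
\]
Here $zh(r)=(m-r)h(r)-\kappa h(r)$, and $(m-r)h(r)\le F_m+O(m^2)$ by the proof of Proposition \ref{Pr:Two}. So the exponent is at most
\[
F_m-\tfrac9{64}\kappa m^3+\tfrac1{128}(\kappa+2)m^3+o(m^3)\le F_m-\tfrac{15}{128}m^3+o(m^3).
\]

\emph{The case $\kappa=0$.} Now $|Q|=p^m$ and all chief factors are central. Let $Q$ be exceptional, and put $\Phi=\Phi_p(Q)$ and $V=Q/\Phi$. Choose a normal subloop $B\le\Phi$ that is minimal subject to $W=\Phi/B$ being elementary abelian and central in $Q/B$. Then $1<B<\Phi$. Take $B_1\unlhd Q$ of index $p$ in $B$, and put
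\[
E=Q/B_1,\qquad Z=B/B_1,\qquad\wh W=\Phi/B_1.
\]

We claim that there is a subspace $V_0\le V$ of dimension at least $r-z$ such that the associators of elements lying over $V_0$ span a proper subspace of $W$.

Suppose first that $\wh W$ is central in $E$. By the choice of $B$, it does not have exponent $p$. For each inner mapping $\varphi$, the map $x\mapsto x\ld\varphi(x)$ induces a homomorphism $V\to\wh W$. So all associators lie in $\{w\in\wh W;\,w^p=1\}$, a proper subgroup containing $Z$. We take $V_0=V$.

Otherwise some inner mapping $\varphi$ of $E$ is nontrivial on $\wh W$. Its fixed points in $\wh W$ form a proper subloop containing $Z$. The map $x\mapsto x\ld\varphi(x)$ induces a homomorphism $V\to W$, and we let $V_0$ be its kernel. Then $\varphi$ multiplies the elements over $V_0$ by elements of the central subgroup $Z$, so it fixes their associators. This proves the claim.

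Let $t=\dim W$. By the claim, in a suitable basis of $W$ the loop $Q/B$ is given by $t$ classes in $H^2(V,\F_p)$, the first of which has associator zero on a subspace of dimension $r-z$. There are at most $p^{r^2}$ such subspaces. By Lemma \ref{Lm:Forms}, the vanishing condition has codimension
\[
\tfrac13\bigl((r-z)^3-(r-z)\bigr)=\tfrac1{24}m^3+o(m^3).
\]
So there are at most $p^{th(r)-m^3/24+o(m^3)}$ choices for $Q/B$. Add the other $z-t$ central factors, using \eqref{Eq:Fine} with $k=0$, and sum over $t$. The exponent is at most
\[
zh(r)-\tfrac1{24}m^3+\tfrac12z^3+o(m^3)\le F_m-\tfrac{13}{384}m^3+o(m^3).\qedhere
\]
\end{proof}

\begin{corollary}\label{Cr:AlmostAll}
Let $2^m\le x<2^{m+1}$. As $x\to\infty$,
\[
\sum_{n\le x}A(n)\sim A(2^m),\qquad\sum_{n\le x}C(n)\sim C(2^m).
\]
In each of the two varieties, the proportion of loops of order at most $x$ that have order $2^m$ and nilpotency class two tends to $1$.
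\end{corollary}
\begin{proof}
Apply Theorem \ref{Th:Main} with $p=2$, and note that there are at most $2^m$ abelian groups of order $2^m$.
\end{proof}

\begin{remark}
An isotopism class of loops of order $n$ contains at most $n^2$ isomorphism classes. So Theorem \ref{Th:AllOrders} also holds up to isotopism, and by Theorem \ref{Th:Main} almost all isotopism classes are represented by $2$-loops of class two.
\end{remark}

The exponent $11/3$ in \eqref{Eq:All} comes only from Step 3 in the proof of Lemma \ref{Lm:DescentP}.

\begin{problem}
Can the error term in \eqref{Eq:All} be replaced by $O(\mu^2\log n)$, where $\mu=\max_pa_p$?
\end{problem}

\end{document}
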